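\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\artanh}{artanh}

\title{The Maximum Degree of a Random Map\\ of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting distribution of the maximum degree of a uniform rooted
map with $n$ edges and genus $g$, throughout the range $0\le g\le n/2$.
If $(n-2g)/\log n\to\infty$, the numbers of vertices of the various large
degrees are asymptotically independent Poisson variables with explicit
means. This gives a Gumbel law, which is discrete unless $g/n\to1/2$.
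The planar law of Gao and Wormald persists exactly as long as
$g=o(n/\log^2n)$. If $(n-2g)/(2\log n)\to\theta<\infty$, the rescaled
degrees have a Poisson--Dirichlet limit with parameter $\theta$.
\end{abstract}

\section{Introduction}

Gao and Wormald~\cite{GW} determined the distribution of the largest
degree in a random planar map. Much has since been learned about maps whose
genus grows with their size, including their local limits~\cite{BL1,BL2}.
A local limit describes a typical vertex, however, whereas the largest
degree is governed by events whose probability can be as small as $1/n$.
To our knowledge even its first order asymptotics have been open when the
genus is proportional to the size. We solve the problem in every genus.
The principal result is Theorem~\ref{thm:main}, and Theorem~\ref{thm:PD}
covers the nearly maximal genera that it omits.

\begin{definition}[Maps]
A \emph{map} is a connected graph, with loops and multiple edges allowed,
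embedded in a closed oriented surface so that the faces are discs. It is
\emph{rooted} if a corner is distinguished. We identify a corner with the
edge side that follows it along its face. Let $Q(n,g)$ be the number of
rooted maps with $n$ edges and genus $g$, with $Q(0,0)=1$. It is positive
exactly when $0\le g\le n/2$.
\end{definition}

\begin{definition}[Parameters]\label{def:par}
For $0<a\le1/6$ put
\[
t=a(1-3a),\qquad \rho=1-a,\qquad y=\frac{1-6a}{1-2a},\qquad
f(a)=\frac{8t}{1-2a}\,\frac{\artanh\sqrt y}{\sqrt y},
\]
with $f(1/6)=1$, and define
\[
Y(x)=(1-\rho x)\sqrt{1-2ax-a(4-9a)x^2},\qquad
P(x)=\sum_{k\ge1}p_kx^k=\frac{tx}{Y(x)}.
\]
For $0\le g<n/2$, let $a(n,g)$ be the solution of $f(a)=1-2g/n$, and let
$Z=Z(n,g)$ be the corresponding value of $nt$.
\end{definition}

\noindent
By Lemma~\ref{lem:par} below, the solution is unique, $(p_k)$ is a
probability distribution, and $n-2g\asymp Z\log(n/Z)$. Thus
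$Z\to\infty$ if and only if $(n-2g)/\log n\to\infty$.

\begin{definition}[Marked maps]
For $\kk=(k_1,\dots,k_m)$ write $|\kk|=k_1+\dots+k_m$. Let $W(n,g;\kk)$
count the maps with $n$ edges, genus $g$ and $m$ labelled marked corners,
which lie in distinct faces of degrees $k_1,\dots,k_m$. The first mark is
the root. Put
\[
w(\kk)=\frac{W(n,g;\kk)}{(2n)^{m-1}Q(n,g)}.
\]
This is the probability that $m$ independent uniform corners of a random
map lie in distinct faces of these degrees.
\end{definition}

\begin{conventions}\leavevmode
\begin{itemize}
\item A random map is uniform among the rooted maps with $n$ edges and
genus $g=g(n)$. Its maximum vertex degree is $\Delta$.
\item Duality exchanges vertices and faces and preserves the uniform law.
We therefore work with faces in the proofs.
\item We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also
$B\lesssim A$. Implied constants may depend on quantities declared to be
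fixed, but never on $n$, $g$ or $a$.
\item Logarithms are natural, $(x)_l$ is the falling factorial, and
$O_P(1)$ means bounded in probability.
\end{itemize}
\end{conventions}

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $(n-2g)/\log n\to\infty$, and take $a=a(n,g)$. Let $\zeta_k$
be the number of vertices of degree $k$ in a random map. Put
\[
\mu_k=2np_k/k,\qquad T(k)=\sum_{j\ge k}\mu_j .
\]
\begin{itemize}
\item[(a)] If $k_0=k_0(n)$ satisfies $T(k_0)=O(1)$, then
$(\zeta_k)_{k\ge k_0}$ is at total variation distance $o(1)$ from a
sequence of independent Poisson variables with means $\mu_k$.
\item[(b)] Uniformly in $k\ge1$, we have $\Pr(\Delta<k)=\exp(-T(k))+o(1)$.
\item[(c)] We have $\Delta\log(1/\rho)=\Lambda+O_P(1)$, where
\[
\Lambda=\log Z-\log\log Z+\tfrac14\log\min\bigl(n/g,\ \log^2Z\bigr)
\]
and $n/0=\infty$.
\item[(d)] Suppose that $(g/n)\log^2n\to\tau\in[0,\infty]$ and
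$k\log(1/\rho)=\Lambda+O(1)$. If $\tau<\infty$, then
\begin{equation}\label{eq:low}
T(k)\sim\frac{6n\,(5/6)^k}{\sqrt{10\pi k}}\int_0^1e^{c(1/3-v^2)}\,dv,
\qquad c=\frac{\sqrt{9\tau/10}}{\log(6/5)}.
\end{equation}
If $\tau=\infty$, then
\begin{equation}\label{eq:high}
T(k)\sim\frac{2(1-3a)}{\sqrt{(1-2a)(1-6a)}}\,\frac{n\rho^k}{k}.
\end{equation}
\end{itemize}
\end{theorem}

\noindent
This will follow from an estimate for the joint law of several degrees.
Its exponential weight makes it useful far into the tail. We have not
optimized the exponents.

\begin{theorem}[Joint degrees]\label{thm:joint}
Fix $m\ge1$ and $0<\epsilon<1/2$. Take $a=a(n,g)$,
$u=\rho^{-(1-\epsilon)}$ and $K=\lceil a^{-1}\log^2Z\rceil$. Uniformly over
all $(n,g)$ for which $Z$ is sufficiently large,
\[
\sum_{|\kk|\le K}\bigl|w(\kk)-p_{k_1}\cdots p_{k_m}\bigr|\,u^{|\kk|}
\lesssim Z^{-1/200},\qquad
\sum_{|\kk|>K}w(\kk)\lesssim u^{-K},
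\]
and
\begin{equation}\label{eq:ratio}
Q(n-1,g)/Q(n,g)=t\,\bigl(1+O(Z^{-1/40})\bigr).
\end{equation}
\end{theorem}

\begin{theorem}[Nearly maximal genus]\label{thm:PD}
Suppose that $g\le n/2$ and $(n-2g)/(2\log n)\to\theta<\infty$. If
$\theta>0$, the vertex degrees, divided by $2n$ and listed in decreasing
order, converge in distribution to the Poisson--Dirichlet law with
parameter $\theta$. If $\theta=0$, then $\Delta/(2n)\to1$ in probability.
\end{theorem}

\section{Discussion and Examples}

\begin{remark}[Earlier work]
The case $g=0$ of Theorem~\ref{thm:main} is due to Gao and
Wormald~\cite{GW}, who derived the Poisson law from factorial moments, as
we do. For graphs rather than maps, Drmota, Gim\'enez, Noy, Panagiotou and
Steger~\cite{DGNPS} found the first order of the maximum degree in the
planar case. McDiarmid and Saller~\cite{MS} gave bounds on surfaces of
growing genus.

When $g/n$ tends to a limit below $1/2$, Budzinski and Louf determined the
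local limits of triangulations~\cite{BL1} and of bipartite maps with
prescribed face degrees~\cite{BL2}. The second paper implies that the ratio
in~\eqref{eq:ratio} converges in that range, without a rate. Distances in
high genus are studied in~\cite{BCL,Li}, and the root degree of one-face
maps in~\cite{ACCR}.

If the genus is not prescribed, then $n-2g\sim2\log n$ in probability.
Budzinski, Curien and Petri~\cite{BCP} showed that the degrees then have a
Poisson--Dirichlet limit with parameter~1. Prescribing the genus in
Theorem~\ref{thm:PD} amounts to conditioning their model on a rare event.
\end{remark}

\begin{remark}[The method]
We show that Tutte's root edge decomposition reduces to a linear equation,
even for maps with several marked large faces. The terms that obstruct
this are bounded by shrinking the marked faces, at a known cost in added
edges. We need no asymptotic formula for $Q(n,g)$ in growing genus.

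Several ingredients have appeared elsewhere. Counting objects with marked
large parts by changing the sizes of those parts is a technique used by
Bender, Canfield and Gao~\cite{BCG} for compositions. The random walk in
our shrinking argument is a version of the perimeter walk of Budd's peeling
process~\cite{Bu}. Budzinski and Louf~\cite{BL1,BL2} used quadratic
recurrences to exclude nonplanar steps, and the mean inverse degree to
identify the parameter. The one-sided bound in Lemma~\ref{lem:digon}(a) is
of the kind introduced by Kesten~\cite{Ke} for self-avoiding walks. The
proof of Theorem~\ref{thm:PD} refines the character method of
Gamburd~\cite{Ga} and of Chmutov and Pittel~\cite{CP}.
\end{remark}

\begin{example}[Small genus]
For $g=o(n/\log^2n)$ the integral in~\eqref{eq:low} equals~1, so the law
is the planar one and
\[
\Delta=\frac{\log n-\frac12\log\log n}{\log(6/5)}+O_P(1).
\]
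For $0<\tau<\infty$ the integral exceeds~1, by Jensen's inequality. For
$\tau=\infty$, part~(c) shows that $\Delta$ exceeds the planar value by an
amount tending to infinity. Hence the planar law holds only when
$g=o(n/\log^2n)$.
\end{example}

\begin{example}[Linear genus]
If $g/n$ tends to a limit in $(0,1/2)$, then
\[
\Delta=\frac{\log n-\log\log n}{\log(1/\rho)}+O_P(1),\qquad \rho=1-a(n,g).
\]
The base $\rho$ increases from $5/6$ to $1$ with $g/n$. The coefficient of
$\log\log n$ in the numerator is twice the planar one.
\end{example}

\begin{example}[Few vertices]
If $n-2g=o(n)$ and $(n-2g)/\log n\to\infty$, then $a\to0$ and the
discreteness disappears. By~(b) and~\eqref{eq:high}, for every real $v$,
\[
\Pr\bigl(\Delta\log(1/\rho)\le\log(2Z/\log Z)+v\bigr)\to\exp(-e^{-v}).
\]
\end{example}

\section{Statement of Lemmas}

Lemmas~\ref{lem:par}--\ref{lem:ident} lead to Theorems~\ref{thm:main}
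and~\ref{thm:joint}, and Lemma~\ref{lem:cycles} to Theorem~\ref{thm:PD}.
Throughout, $m\ge1$ and $0<\epsilon<1/2$ are fixed, and
$u=\rho^{-(1-\epsilon)}$. The generating function of planar maps is
\[
M(t,x)=\sum_{l\ge0}M_l(x)t^l,\qquad M_l(x)=\sum_{i\ge0}W(l,0;i)x^i .
\]

\begin{lemma}[The parameters]\label{lem:par}
The following hold for $0<a\le1/6$.
\begin{itemize}
\item[(a)] As power series in $x$, and numerically for $0\le x\le1/\rho$,
\[
Y(x)=1-x+tx^2+2tx^2(x-1)M(t,x).
\]
\item[(b)] We have $p_k\ge0$, $P(1)=1$ and $\sum_kp_k/k=f(a)/4$.
\item[(c)] The function $f$ is an increasing bijection onto $(0,1]$, with
$f(a)\asymp a\log(1/a)$ and $1-f(a)\asymp y^2$. Also
$1-f(a)\sim16y^2/45$ as $a\to1/6$. If $|f(a')/f(a)-1|\le\delta\le1/2$,
then $|\log(a'/a)|\lesssim\sqrt\delta$.
\item[(d)] We have $Y(u)\gtrsim a$, and each of
\[
P(u),\qquad \sum_k\Bigl|[x^k]\frac{1-x}{Y(x)}\Bigr|\,u^k,\qquad
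\sum_l(l+1)\,t^lM_l(u)
\]
is $O(1)$.
\end{itemize}
\end{lemma}

\begin{lemma}[Handles and splittings]\label{lem:split}
We have $n^2Q(n,g-1)\le Q(n+2,g)$. For $n,I\ge1$, the sum of
$Q(n_1,g_1)Q(n_2,g_2)$ over $n_1+n_2=n$ and $g_1+g_2=g$ is at most
\begin{itemize}
\item[(a)] $4Q(n,g)$ in all;
\item[(b)] $Q(n+2,g)/I$, if restricted to $n_1,n_2>I$;
\item[(c)] $16I^3Q(n+2,g)/n^2$, if restricted to $n_1\le I$ and $g_1\ge1$.
\end{itemize}
\end{lemma}

\begin{definition}[Regular pairs]\label{def:reg}
For given $g$ and $n\ge\max(2,2g)$, put $\xi_n=nQ(n-1,g)/Q(n,g)$. Fix
$0<\gamma\le1/4$. For a sufficiently large number $z$, put
$\eta=z^{-\gamma}$ and $J=\lfloor z^{2/3}\rfloor$. We call $(n,g)$
\emph{$(z,\gamma)$-regular} if
\[
|\xi_{n+j}/z-1|\le\eta\qquad\text{for all }|j|\le J.
\]
In statements about a regular pair, $a$ is determined by
$t=\min(z/n,1/12)$, and $K=\lceil a^{-1}\log^2z\rceil$.
\end{definition}

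\begin{lemma}[Digons]\label{lem:digon}
Let $X_n$ be the number of digons, that is, faces of degree $2$, in a
random map with $n$ edges and genus $g$.
\begin{itemize}
\item[(a)] We have $\E X_n=\xi_n\le n$. If $n>\max(2,2g)$, then
$\xi_n\le\xi_{n-1}+1$ and
\begin{equation}\label{eq:bias}
i\Pr(X_n=i)=\xi_n\Pr(X_{n-1}=i-1).
\end{equation}
\item[(b)] If $(n,g)$ is $(z,\gamma)$-regular, then $nt=z(1+O(\eta))$ and
\begin{align}
Q(n+j,g)&\asymp t^{-j}Q(n,g)&&(|j|\le1/\eta),\label{eq:Qshift}\\
\Pr\bigl(|X_{n-l}/z-1|>3\eta\bigr)&\le\exp(-z^{1/3})&&(0\le l\le J/2).
\label{eq:conc}
\end{align}
\end{itemize}
\end{lemma}

\noindent
The next lemma involves no relation between $a$ and $(n,g)$. We can
therefore apply it to every piece that arises when a map is cut.

\begin{lemma}[Shrinking marked faces]\label{lem:shrink}
Let $0<a\le1/6$ and let $K\ge1/a$ be an integer. Put
\[
\psi(\kk)=\prod_{i=1}^mu^{\min(k_i,K)},\qquad
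H_m(n,g)=\sum_{\kk}W(n,g;\kk)\,\psi(\kk).
\]
There are numbers $\beta_m(h)\ge0$, with sum $O(1)$ and supported on
integers $0\le h\lesssim aK$, such that for all $n,g\ge0$
\[
H_m(n,g)\le\sum_h\beta_m(h)\,t^h\,(2n+2h)^{m-1}Q(n+h,g).
\]
\end{lemma}

\begin{lemma}[Marked maps]\label{lem:marked}
If $(n,g)$ is $(z,\gamma)$-regular, then
\[
\sum_{\kk}w(\kk)\psi(\kk)\lesssim1,\qquad
\sum_{|\kk|\le K}\bigl|w(\kk)-p_{k_1}\cdots p_{k_m}\bigr|\,u^{|\kk|}
\lesssim\eta^{1/4}.
\]
\end{lemma}

\begin{lemma}[Identifying the parameter]\label{lem:ident}
If $(n,g)$ is $(z,\gamma)$-regular, then
$Z(n,g)=z\,(1+O(\eta^{1/10}))$.
\end{lemma}

\noindent
Let $\sigma(N,v)$ be the proportion of permutations of $N$ points that have
$v$ cycles.

\begin{lemma}[Few cycles]\label{lem:cycles}
Fix $C$ and let $N=2n$. Let $\phi$ be a permutation of $N$ points with $k$
cycles, and let $\iota$ be a uniform involution without fixed points.
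Suppose that $1\le k,v\le C\log N$ and $k+v\equiv n\pmod2$. The probability
that $\phi\iota$ has $v$ cycles and $\langle\phi,\iota\rangle$ is
transitive is $(2+o(1))\,\sigma(N,v)$, uniformly as $n\to\infty$.
\end{lemma}

\section{Recurrences and Root Edge Deletion}\label{sec:facts}

We collect here the known facts about maps that we use. Carrell and
Chapuy~\cite[Theorem~1]{CC} proved that, for $n\ge1$,
\begin{multline}\label{eq:CC}
\frac{n+1}6Q(n,g)=\frac{4n-2}3Q(n-1,g)
+\frac{(2n-3)(2n-2)(2n-1)}{12}Q(n-2,g-1)\\
+\frac12\sum_{\substack{n_1+n_2=n-2\\ g_1+g_2=g}}
(2n_1+1)(2n_2+1)Q(n_1,g_1)Q(n_2,g_2).
\end{multline}
For fixed $g$, Bender and Canfield~\cite{BC} proved that $Q(n,g)$ is
asymptotic to a positive constant times $n^{5(g-1)/2}12^n$. We need only
the case $g=0$ and the consequence that $\xi_n\to\infty$ for each fixed~$g$.

Deleting the root edge of a map whose root face has degree $k$ undoes
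exactly one of the following operations. The corners vacated by the edge
supply the new marks.

\smallskip\noindent\textbf{Chord.}
The two sides of the root edge lie in different faces, which merge into a
face of degree $j\ge k-1$. Conversely, given a map with root face degree
$j$, there is exactly one such insertion for each $k$ with $1\le k\le j+1$.

\smallskip\noindent\textbf{Bridge.}
Deletion leaves an arbitrary ordered pair of rooted maps. Their genera add
up to $g$, and their root face degrees add up to $k-2$.

\smallskip\noindent\textbf{Handle.}
Deletion leaves a map of genus $g-1$ with two marks in distinct faces,
whose degrees add up to $k-2$. This marked map determines the original one.

\smallskip
In genus~0 this is Tutte's equation
\begin{equation}\label{eq:Tutte}
M(t,x)=1+tx^2M(t,x)^2+tx\,\frac{xM(t,x)-M(t,1)}{x-1},
\end{equation}
whose solution has $M(t,1)=(1-4a)/(1-3a)^2$ when $t=a(1-3a)$;
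see~\cite{Tu}.

\section{Proof of Lemma~\ref{lem:par}}

Write $Y(x)=(1-\rho x)\sqrt{q(x)}$. Then
\[
q(x)=(1-ax)^2-4a(1-2a)x^2=(1-\alpha x)(1-\alpha'x),
\]
where $\alpha,\alpha'=a\pm2\sqrt{a(1-2a)}$ satisfy
$0<-\alpha'<\alpha\le\rho$. The first form of $q$ shows that $q^{-1/2}$ has
nonnegative coefficients. Hence $p_k\ge0$.

By~\eqref{eq:Tutte}, the square of the right side of (a) is
\begin{equation}\label{eq:disc}
(1-x+tx^2)^2-4tx^2(x-1)\bigl(x-1-txM(t,1)\bigr),
\end{equation}
which expands to $(1-\rho x)^2q(x)$. Both sides of (a) equal 1 at $x=0$, so
they agree as power series. Since $Y(1)=t$, it follows that $M(t,\cdot)$ is
analytic for $|x|<1/\alpha$. Monotone convergence gives the identity at the
endpoint $1/\rho$.

The equality $Y(1)=t$ also gives $P(1)=1$. The substitution
$1/x=a+v+a(1-2a)/v$ gives
\[
\sum_k\frac{p_k}k=\int_0^1\frac{t\,dx}{Y(x)}
=\int_{1-2a}^\infty\frac{t\,dv}{v^2-(1-2a)v+a(1-2a)}=\frac{f(a)}4 .
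\]

For (c), use $a=(1-y)/(6-2y)$ to obtain
\begin{align*}
f(a)&=\frac{(1-y)(3+y)}{3-y}\sum_{j\ge0}\frac{y^j}{2j+1}\\
&=1-\frac1{3-y}\sum_{j\ge2}
\Bigl(\frac1{2j-3}+\frac2{2j-1}-\frac3{2j+1}\Bigr)y^j .
\end{align*}
The coefficients in the last sum are positive, and the first is $16/15$.
Thus $d\log f/d\log a$ is positive on $(0,1/6)$ and has a simple zero at
$1/6$. As $a\to0$, the formula in Definition~\ref{def:par} shows that
$f(a)\sim4a\log(1/a)$ and that this derivative tends to~1. All of (c)
follows.

For (d), note that $1-\rho u=1-\rho^\epsilon\ge\epsilon a$. Also
$q(u)\ge1-\alpha u\gtrsim1$. For $a\le1/100$ this holds because
$\alpha\le0.21$, and otherwise because $\alpha\le\rho$. This bounds $Y(u)$
and $P(u)$. The next bound follows from
\[
\frac{1-x}{Y(x)}=\Bigl(1-\frac{ax}{1-\rho x}\Bigr)q(x)^{-1/2}.
\]
For the last one it suffices to bound $\partial_tM(t,x)$ as
$t\uparrow1/12$, at the fixed point $x=(6/5)^{1-\epsilon}$. Since
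$Q(l,0)\asymp12^l(l+1)^{-5/2}$, the derivative of~\eqref{eq:disc} with
respect to $t$ is bounded. As $Y(x)$ stays away from zero,
$\partial_tY(x)$ is bounded too. Now apply (a). \qed

\section{Proofs of Lemmas~\ref{lem:split} and~\ref{lem:digon}}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The first assertion and (b) follow from the second and third terms
of~\eqref{eq:CC}, with $n+2$ in place of $n$.

For (a), consider a half-edge of the root edge, and an interval of other
half-edges that immediately precedes it around its vertex. Call the
interval \emph{detachable} if moving it to a new vertex disconnects the
map. Detach the longest such interval, if there is one, before each of the
two halves of the root edge. The two intervals are disjoint, and we obtain
two rooted maps, possibly without edges. What remains is a \emph{core},
meaning a rooted map with at least one edge and no detachable interval.

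Conversely, any two rooted maps can be attached to any core at these two
places. They are then the longest detachable intervals, since the
additional part of a longer one would be detachable in the core. Edges and
genus are additive. So the generating functions $\mathcal Q$ of maps and
$\mathcal C$ of cores, by edges and genus, satisfy
$\mathcal Q=1+\mathcal C\mathcal Q^2$. In terms of the Catalan numbers,
\[
\mathcal Q=\sum_j\mathrm{Cat}_j\,\mathcal C^j,\qquad
\mathcal Q^2=\sum_j\mathrm{Cat}_{j+1}\,\mathcal C^j .
\]
Now (a) follows from $\mathrm{Cat}_{j+1}\le4\,\mathrm{Cat}_j$.

For (c) we show, by induction on $n$, that
\begin{equation}\label{eq:genus}
Q(n,g)\le4n^3Q(n,g-1)\qquad(g\ge1).
\end{equation}
This is trivial for $n\le1$. Divide~\eqref{eq:CC} by $(n+1)/6$. Apply the
induction hypothesis to the first term, and to the first factor of positive
genus in each product. Since $n_1^3+n_2^3\le(n-1)^3$, comparison
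with~\eqref{eq:CC} in genus $g-1$ bounds these terms together by
$4(n-1)^3Q(n,g-1)$. The remaining term is at most
$4n^2Q(n-2,g-1)\le4n^2Q(n,g-1)$. This proves~\eqref{eq:genus}.

Apply~\eqref{eq:genus} to $Q(n_1,g_1)$ and then use (a). The sum in (c) is
at most $16I^3Q(n,g-1)$, and the first assertion finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:digon}]
Among the rooted maps with $n\ge2$ edges and $i$ digons, a proportion $i/n$
have the root in a digon. Collapsing that digon to an edge is a bijection
onto the rooted maps with $n-1$ edges and $i-1$ digons. This
gives~\eqref{eq:bias} and $\E X_n=\xi_n$, and clearly $X_n\le n$. Also
$\xi_{n-1}+1=\E X_n^2/\xi_n\ge\xi_n$. This proves (a).

In (b) we have $n\ge z/2$, so $J/n\lesssim\eta$.
Lemma~\ref{lem:split}(a) gives $Q(J,0)Q(n-J,g)\le4Q(n,g)$, whence
\[
\bigl(12(1-\eta)z/n\bigr)^J\lesssim J^{5/2}.
\]
Thus $12z/n\le1+O(\eta)$, and so $nt=z(1+O(\eta))$.
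Now~\eqref{eq:Qshift} follows from regularity.

Put $n'=n-l$ and $j=\lfloor J/2\rfloor\le\eta z$.
Iterating~\eqref{eq:bias} gives $\E(X_{n'})_j\le((1+\eta)z)^j$, so
\[
\Pr\bigl(X_{n'}>(1+3\eta)z\bigr)\le\Bigl(\frac{1+\eta}{1+2\eta}\Bigr)^j .
\]
It also gives
\[
\xi_{n'+1}\cdots\xi_{n'+j}\Pr(X_{n'}=i)=(i+j)_j\Pr(X_{n'+j}=i+j).
\]
Summing over $i$, we get
$\Pr(X_{n'}<(1-3\eta)z)\le((1-2\eta)/(1-\eta))^j$. Since
$\eta j\gtrsim z^{5/12}$, this proves~\eqref{eq:conc}.
\end{proof}

\section{Proof of Lemma~\ref{lem:shrink}}

\noindent\textbf{Steps.}
A \emph{step} is one of the following operations on a marked face. It adds
$h$ edges, lowers the degree of the face by $d$, and moves its mark to the
new edge.
\begin{itemize}
\item Insert a chord. Here $h=1$, and there is one step for each $d\ge-1$.
It is allowed whenever the new degree is positive.
\item Join the map by a bridge, in either order, to a rooted planar map
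with $l$ edges and root face degree $i$. Here $h=l+1$ and $d=-i-2$.
\end{itemize}
Steps preserve the genus and the other marked faces. By
Lemma~\ref{lem:par}(a), for $1<x\le1/\rho$ the sum of $t^hx^{-d}$ over all
steps is
\[
\kappa(x)=\frac{tx^2}{x-1}+2tx^2M(t,x)=1+\frac{Y(x)}{x-1}.
\]
In particular $\kappa(1/\rho)=1$.

Put $\delta=\epsilon/10$ and $x=\rho^{-(1-\delta)}$. Then $x-1\asymp a$,
so $\kappa(x)\ge1+2c$ for a constant $c>0$, by Lemma~\ref{lem:par}(d).
Discard the chords with $d>B/a$ and the bridges with $l>B$. The weight
lost is
\[
\lesssim e^{-B/2}+\sum_{l>B}12^{-l}M_l(6/5).
\]
Since $M(1/12,6/5)<\infty$, we can fix $B\ge1$, independently of $a$, so
that the remaining weight $\kappa'$ is at least $1+c$.

Give each remaining step the probability $t^hx^{-d}/\kappa'$, and let
$\bar d=\E d$. Always $|d|\le B/a$. By Jensen's inequality,
\[
\rho^{\delta\bar d}\le\E(\rho x)^d\le\kappa(1/\rho)/\kappa'\le1/(1+c).
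\]
Hence $\bar d$ is positive and $\bar d\asymp1/a$.

\medskip\noindent\textbf{Words.}
Let $k\ge C_0/a$, where $C_0$ is a large constant. Consider a word of
$r=\lfloor(1-2\delta)k/\bar d\rfloor$ independent steps. The sum of its
values of $d$ has variance $O(k/a)=O(k^2/C_0)$. By Kolmogorov's inequality,
with probability at least $1/2$ all partial sums are less than $k$ and the
total is at least $(1-3\delta)k$. Call such words \emph{good}. A good word
can be applied to any marked face of degree at least~$k$.

Write $h$ and $d$ for the totals over a word. Then
\[
\sum_{\text{good words}}t^h=(\kappa')^r\,\E\bigl[x^d;\ \text{good}\bigr]
\ge\tfrac12x^{(1-3\delta)k}.
\]
Here $h\le(B+1)r\lesssim ak\lesssim\rho^{-\delta k}$. So some value
$h(k)\lesssim ak$ is shared by $N(k)$ good words, where
\begin{equation}\label{eq:words}
N(k)\,t^{h(k)}\gtrsim v^k,\qquad v=\rho^{-(1-\epsilon/2)}.
\end{equation}
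For $k<C_0/a$ we use only the empty word. Then $N(k)=1$ and $h(k)=0$,
and~\eqref{eq:words} still holds.

The resulting marked map determines both the word and the original marked
map. Indeed, we can delete the marked edge $r$ times, keeping at each
bridge the component with more than $B$ edges. This is the correct
component, since the original map has at least $k/2>B$ edges.

\medskip\noindent\textbf{The count.}
Given $j_1,\dots,j_m$, shrink the $m$ marked faces in turn, using one of
the $N(j_i)$ words on face $i$. This can be undone in reverse order. With
$h=\sum_ih(j_i)$ we obtain
\[
\prod_iN(j_i)\sum_{\kk:\ k_i\ge j_i\ \forall i}W(n,g;\kk)
\le(2n+2h)^{m-1}Q(n+h,g).
\]
Write $u^{\min(k,K)}=\sum_{j=0}^{\min(k,K)}c_j$, where $c_0=1$ and
$c_j=u^j-u^{j-1}$. The inequality of the lemma follows, with
\[
\beta_m(h)=\sum_{\substack{0\le j_1,\dots,j_m\le K\\ \sum h(j_i)=h}}\
\prod_i\frac{c_{j_i}}{N(j_i)\,t^{h(j_i)}}.
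\]
By~\eqref{eq:words} these numbers have bounded sum, because
$\sum_jc_jv^{-j}=1+(u-1)/(v-u)=O(1)$. \qed

\section{Proof of Lemma~\ref{lem:marked}}\label{sec:marked}

Put
\[
\Omega=(2n)^{m-1}Q(n,g),\quad L=\log^2z,\quad
I=\lfloor\eta^{-2/3}\rfloor,\quad
\|F\|=\sum_{|\kk|\le K}|F(\kk)|u^{|\kk|}.
\]
Note that $t\asymp a\asymp z/n$, $aK\asymp L$ and $I\le z^{1/6}$. Every
shift $h$ in Lemma~\ref{lem:shrink} is $O(L)$, so~\eqref{eq:Qshift}
applies to it. This gives $H_m(n,g)\lesssim\Omega$, which is the first
assertion.

\medskip\noindent\textbf{Changing the number of edges.}
For $1\le l\le I+1$ put
\[
D_l(\kk)=W(n-l,g;\kk)/\Omega-t^lw(\kk).
\]
We claim that
\begin{equation}\label{eq:D}
\sum_{\kk}|D_l(\kk)|\,\psi(\kk)\lesssim I\eta\,t^l .
\end{equation}
Doubling an edge creates an unmarked digon and changes no other face
degree. Hence
\[
(n-1)_l\,W(n-l,g;\kk)=\sum(X^\circ)_l .
\]
Here the sum is over the marked maps counted by $W(n,g;\kk)$, and $X^\circ$
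is the number of unmarked digons, so that $X_n-m\le X^\circ\le X_n$.

If $|X_n/z-1|\le4\eta$, then $(X^\circ)_l/(n-1)_l=t^l(1+O(l\eta))$. By the
first assertion, such maps contribute $O(I\eta t^l)$ to~\eqref{eq:D}. The
other maps contribute at most
\[
u^{mK}\,\E\Bigl[t^l+\frac{(X_n)_l}{(n-1)_l};\ |X_n/z-1|>4\eta\Bigr].
\]
By~\eqref{eq:bias}, $\E(X_n)_l\lesssim t^l(n-1)_l$, and the law of $X_n$
biased by $(X_n)_l$ is that of $X_{n-l}+l$. So~\eqref{eq:conc} bounds the
last display by $t^l\exp(O(L)-z^{1/3})$. This proves~\eqref{eq:D}.

\medskip\noindent\textbf{Deleting the root edge.}
Write $\kk=(k,\kk')$, with $k\ge1$. Since $n-1>2I$, Section~\ref{sec:facts}
gives
\begin{multline}\label{eq:delete}
W(n,g;k,\kk')=\sum_{j\ge k-1}W(n-1,g;j,\kk')\\
+2\sum_{l\le I}\sum_iW(l,0;i)\,W(n-1-l,g;k-2-i,\kk')+R(k,\kk').
\end{multline}
The first sum counts chords whose other face is unmarked. The second counts
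bridges that cut off a planar map with at most $I$ edges and none of the
other marks. We show that the remaining cases satisfy
\begin{equation}\label{eq:R}
\|R\|\lesssim\eta^{1/3}\Omega .
\end{equation}
In each of them, deletion lowers the total degree of the marked faces
by~2. So for $|\kk|\le K$, the weight $u^{|\kk|}$ is $u^2$ times the
product of the weights $\psi$ of the resulting pieces.

\smallskip\emph{Chords between two marked faces.}
Delete the chord and forget the mark of the second face. Each result has at
most $mK^2$ preimages with $|\kk|\le K$. By Lemma~\ref{lem:shrink}, the
contribution is
\[
\lesssim K^2H_{m-1}(n-1,g)\lesssim K^2t\,\Omega/n\lesssim L^2\Omega/z .
\]

\emph{Handles.}
By Lemmas~\ref{lem:shrink} and~\ref{lem:split}, the contribution is
\[
\lesssim H_{m+1}(n-1,g-1)
\lesssim n^{m-2}\max_{h\lesssim L}t^hQ(n+1+h,g)\lesssim\Omega/z .
\]

\emph{The remaining bridges.}
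Let the two pieces have $n_1\le n_2$ edges, genera $g_1,g_2$, and $m_1,m_2$
of the other marks, where $m_1+m_2=m-1$. At least one of $n_1>I$, $g_1\ge1$
and $m_1\ge1$ holds. Apply Lemma~\ref{lem:shrink} to both pieces. Its
coefficients do not depend on $n_i$ or $g_i$. Therefore it suffices to
bound, for each choice of $m_1$ and of $h_1,h_2\lesssim L$, the quantity
\begin{equation}\label{eq:bridges}
t^{h_1+h_2}\,n^{m_2}\sum(n_1+h_1)^{m_1}Q(n_1+h_1,g_1)Q(n_2+h_2,g_2),
\end{equation}
where the sum runs over these splittings. With $\nu=n-1+h_1+h_2$, we have
\[
t^{h_1+h_2}Q(\nu,g)\lesssim t\,Q(n,g),\qquad
t^{h_1+h_2}Q(\nu+2,g)\lesssim Q(n,g)/t .
\]
We use Lemma~\ref{lem:split} with total size $\nu$. By (a) and (b), the
terms with $n_1>I$ contribute
\[
\lesssim\Omega\min\bigl(t,\ 1/(tI)\bigr)\le\Omega I^{-1/2}.
\]
In the other terms $n_1+h_1\le2I$. By (c), those with $g_1\ge1$ contribute
$O(\Omega I^3/(tn^2))=O(\Omega z^{-1/2})$. By (a), those with $m_1\ge1$
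contribute $O(\Omega I/n)$. Thus~\eqref{eq:bridges} is
$O(\eta^{1/3}\Omega)$, and~\eqref{eq:R} follows.

\medskip\noindent\textbf{The linear equation.}
Dividing~\eqref{eq:delete} by $\Omega$ gives
\begin{multline}\label{eq:linear}
w(k,\kk')=t\sum_{j\ge k-1}w(j,\kk')\\
+2\sum_{l,i\ge0}t^{l+1}W(l,0;i)\,w(k-2-i,\kk')+E(k,\kk'),
\end{multline}
where
\begin{equation}\label{eq:E}
\begin{split}
E(k,\kk')={}&\frac{R(k,\kk')}\Omega+\sum_{j\ge k-1}D_1(j,\kk')\\
&+2\sum_{l\le I}\sum_iW(l,0;i)\,D_{l+1}(k-2-i,\kk')\\
&-2\sum_{l>I}\sum_it^{l+1}W(l,0;i)\,w(k-2-i,\kk').
\end{split}
\end{equation}
Use~\eqref{eq:D}, \eqref{eq:R} and Lemma~\ref{lem:par}(d), together with
$\sum_{k=1}^{\min(j+1,K)}u^k\le Ku\,\psi(j)$. The norms of the four terms
are $O(\eta^{1/3})$, $O(KtI\eta)$, $O(tI\eta)$ and $O(t/I)$. Hence
$\|E\|\lesssim L\eta^{1/3}\lesssim\eta^{1/4}$.

For given $\kk'$, put $A(x)=\sum_kw(k,\kk')x^k$ and
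$\hat E(x)=\sum_kE(k,\kk')x^k$. Equation~\eqref{eq:linear} reads
\[
A(x)=tx\,\frac{xA(x)-A(1)}{x-1}+2tx^2M(t,x)A(x)+\hat E(x).
\]
By Lemma~\ref{lem:par}(a), this is equivalent to
\begin{equation}\label{eq:solved}
A(x)=A(1)P(x)+\frac{1-x}{Y(x)}\,\hat E(x).
\end{equation}
The coefficient of $x^k$ in the last term involves only the values
$E(j,\kk')$ with $j\le k$. Therefore Lemma~\ref{lem:par}(d) gives
\[
\bigl\|w(k,\kk')-A(1)p_k\bigr\|\lesssim\|E\|\lesssim\eta^{1/4}.
\]
If $m=1$, then $A(1)=1$. If $m>1$, the first mark may be any corner outside
the other marked faces, so $A(1)=(1-|\kk'|/(2n))\,w(\kk')$. Since
$K/n\lesssim L/z$ and $P(u)\lesssim1$, the lemma follows by induction
on~$m$. \qed

\section{Proof of Lemma~\ref{lem:ident}}

We keep the notation of Section~\ref{sec:marked}, with $m=1$. Put
$s=n+2-2g$. By Euler's formula and duality, the expected number of faces is
$s/2$. Thus
\begin{equation}\label{eq:Euler}
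\sum_kw(k)/k=s/(4n).
\end{equation}
We compare this with $\sum_kp_k/k=f(a)/4$. Some care is needed because
$f(a)$ may be very small.

Let $\delta(k)=w(k)-p_k$. Lemma~\ref{lem:marked} and the bound
$P(u)\lesssim1$ give
\[
\sum_k|\delta(k)|\log(k+1)\lesssim\eta^{1/4}\log n .
\]
Here the terms with $k>K$ contribute $O(u^{-K}\log n)$, because $w$ is
supported on $k\le2n$ and $u^{-k}\log(k+1)$ decreases for $k\ge2n$.

By~\eqref{eq:solved}, the sequence $p_k$ satisfies~\eqref{eq:linear} with
$E=0$. Subtract the two equations, divide by $k$ and sum. This gives
\[
\sum_k\frac{|\delta(k)|}k\lesssim t\eta^{1/4}\log n+\sum_k\frac{|E(k)|}k .
\]
By~\eqref{eq:D} and Lemma~\ref{lem:par}(d), the last three terms
of~\eqref{eq:E} contribute $O(t\eta^{1/3}\log n)$ to the right side. It
remains to treat $R$, which now counts only handles and bridges.

For a handle, bound $1/k$ by the inverse degree of the second marked face
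after deletion. Summing this over the positions of the second mark gives at
most the number of faces, which is at most $s+1$. So handles contribute at
most
\[
(s+1)\,\frac{Q(n-1,g-1)}{Q(n,g)}\lesssim\frac s{n^2t}\lesssim\frac s{nz}.
\]
For a bridge, bound $1/k$ by the inverse root face degree of the larger
piece. By~\eqref{eq:Euler}, the mean of this over all such pieces is
$(n_2+2-2g_2)/(4n_2)\lesssim s/n$. The bound on~\eqref{eq:bridges} with
$h_1=h_2=0$ then shows that bridges contribute $O(\eta^{1/3}s/n)$.

Finally, $t\log n\lesssim a\log(1/a)\log z\lesssim f(a)\log z$. We conclude
that
\[
s/n=f(a)\bigl(1+O(\eta^{1/5})\bigr).
\]
In particular $s\gtrsim z$, so the same estimate holds for
$1-2g/n=(s-2)/n$. Lemma~\ref{lem:par}(c) gives
$a(n,g)=a(1+O(\eta^{1/10}))$. The lemma follows, since
$nt=z(1+O(\eta))$. \qed

\section{Proof of Lemma~\ref{lem:cycles}}

Let $\chi^\lambda$ be the irreducible character of the symmetric group
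indexed by $\lambda\vdash N$, and let $f^\lambda$ be its degree. Besides
standard facts from~\cite[Chapter~7]{St}, we use three estimates.
\begin{itemize}
\item Uniformly for $1\le v\le C\log N$, Hwang~\cite{Hw} gives
\begin{equation}\label{eq:Hwang}
\sigma(N,v)\sim\frac{(\log N)^{v-1}}{N\,(v-1)!\,\Gamma(1+(v-1)/\log N)}.
\end{equation}
\item Fomin and Lulov~\cite{FL} give
$|\chi^\lambda(\iota)|\lesssim N^{1/4}(f^\lambda)^{1/2}$.
\item For fixed $c>0$, Liebeck and Shalev~\cite{LS} give
$\sum_{f^\lambda>1}(f^\lambda)^{-c}\lesssim N^{-c}$.
\end{itemize}
Write $\mathrm{cyc}$ for the number of cycles. The Frobenius formula and
the hook content formula give
\begin{equation}\label{eq:Frob}
\E\,x^{\mathrm{cyc}(\phi\iota)}=
\sum_\lambda\frac{\chi^\lambda(\phi)\chi^\lambda(\iota)}{f^\lambda}\,
G_\lambda(x),\qquad
G_\lambda(x)=\prod_{(i,j)\in\lambda}\frac{x+j-i}{\mathrm{hook}(i,j)}.
\end{equation}
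The trivial and sign characters each contribute $\sigma(N,v)$ to the
coefficient of $x^v$. In bounding the other terms we may conjugate
$\lambda$, and so assume that $\lambda_1\ge\lambda_1'$. Put
$r=N-\lambda_1\ge1$. Let $(a_i\,|\,b_i)_{i\le d}$ be the Frobenius
coordinates of $\lambda$. Then $d\le1+\sqrt r$, and every coordinate except
$a_1$ is at most $r$.

The hooks in row $i$, on or to the right of the diagonal, have product at
least $(a_i+1)!$. Those in column $i$ below the diagonal have product at
least $b_i!$. Taking $x=v/\log N$, we obtain
\begin{align*}
\bigl|[x^v]G_\lambda\bigr|
&\le\frac{x^{d-v}}{N-r}\prod_{i\le d}\Biggl(\,
\prod_{j\le a_i}\Bigl(1+\frac xj\Bigr)
\prod_{j\le b_i}\Bigl(1+\frac xj\Bigr)\Biggr)\\
&\lesssim\frac{x^{1-v}e^v}{N}\,(r+1)^{O(d)}
\lesssim\sqrt v\,\sigma(N,v)\,(r+1)^{O(d)}.
\end{align*}
The Murnaghan--Nakayama rule gives $|\chi^\lambda(\phi)|\le\min(N^k,k^r)$.
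Indeed, there are at most $N$ choices for each border strip, and a border
strip tableau of given type is determined by its entries below the first
row.

We claim that $(r+1)^{O(d)}\min(N^k,k^r)\le(f^\lambda)^{o(1)}$ uniformly.
If $r\le N^{1/3}$, this follows from $f^\lambda\ge\binom{N-r}r\ge N^{r/2}$.
Otherwise $\log f^\lambda\gtrsim N^{1/3}+d^2$, which again suffices. To see
this, compare $\lambda$ with its $d\times d$ square, and with a subdiagram
consisting of its first row, of length at least $\sqrt N$, and
$\lfloor N^{1/3}\rfloor$ further cells.

The remaining terms of~\eqref{eq:Frob} therefore contribute
\[
\lesssim\sqrt v\,\sigma(N,v)\,N^{1/4}\sum_{f^\lambda>1}(f^\lambda)^{-1/3}
=o(\sigma(N,v)).
\]
This proves that
\begin{equation}\label{eq:cyc}
\Pr(\mathrm{cyc}(\phi\iota)=v)=(2+o(1))\,\sigma(N,v).
\end{equation}

If $\langle\phi,\iota\rangle$ is not transitive, then $\iota$ preserves a
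union of cycles of $\phi$ of some size $2j$, with $2\le2j\le n$. For a
given union this has probability
$\binom nj/\binom N{2j}\le1/\binom nj$. There are at most $2^k=N^{O(1)}$
unions, and $\sigma(N,v)\ge N^{-O(1)}$. So the unions with $j>j_0$ are
negligible when $j_0$ is a large constant.

There are only $(\log N)^{O(1)}$ unions with $j\le j_0$. For each of them,
apply~\eqref{eq:cyc} to its complement. The probability that the union is
preserved and $\mathrm{cyc}(\phi\iota)=v$ is
\[
\lesssim N^{-1}\max_{1\le i\le2j}\sigma(N-2j,v-i)\lesssim\sigma(N,v)/N,
\]
by~\eqref{eq:Hwang}. These unions are negligible as well. \qed

\section{Proofs of Theorems~\ref{thm:joint} and~\ref{thm:PD}}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
We first prove~\eqref{eq:ratio}, which says that
$\xi_n=Z(1+O(Z^{-1/40}))$. We use two facts: $Z(n,g)$ is increasing in $n$,
and $\xi_n$ rises by at most 1 when $n$ increases by~1.

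Suppose that $\xi_n>Z$. Choose $n_0\le n$ to maximize $\xi_{n_0}$, and put
$z=\xi_{n_0}$. Then $z-j\le\xi_{n_0-j}\le z$ for $0\le j\le2J$. (All these
terms are defined, since $\xi_i>2$ implies $i>\max(2,2g)$.) Thus
$(n_0-J,g)$ is $(z,1/4)$-regular. Lemma~\ref{lem:ident} gives
\[
\xi_n\le z=Z(n_0-J,g)\bigl(1+O(z^{-1/40})\bigr)
\le Z\bigl(1+O(Z^{-1/40})\bigr).
\]

Suppose instead that $\xi_n\le Z$, and put $z=\max(\xi_n,Z/2)$. Since
$\xi_i\to\infty$ for fixed $g$, there is a last index $n_0\ge n$ with
$\xi_{n_0}\le z$. Then $z<\xi_{n_0+j}\le z+j$ for all $j\ge1$, so
$(n_0+J+1,g)$ is $(z,1/4)$-regular. Lemma~\ref{lem:ident} gives
$z\ge Z(1-O(Z^{-1/40}))$. For large $Z$ this forces $z=\xi_n$,
and~\eqref{eq:ratio} is proved.

Now let $|j|\le Z^{2/3}$. Since $n-2g\gtrsim Z$, we have
\[
1-\frac{2g}{n+j}=\Bigl(1-\frac{2g}n\Bigr)\bigl(1+O(Z^{-1/3})\bigr).
\]
By Lemma~\ref{lem:par}(c), $Z(n+j,g)=Z(1+O(Z^{-1/6}))$.
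Applying~\eqref{eq:ratio} at $n+j$ shows that $(n,g)$ itself is
$(Z,1/41)$-regular. The parameter of Definition~\ref{def:reg} is then
exactly $a(n,g)$. Lemma~\ref{lem:marked} gives the other two assertions,
because $\psi(\kk)\ge u^K$ when $|\kk|>K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PD}]
Put $N=2n$ and $s=n+2-2g$. Label the corners of a rooted map, giving the
root the label~1. The map then corresponds to $(N-1)!$ transitive pairs
$(\phi,\iota)$, in which the cycles of $\phi$ are the faces and those of
$\phi\iota$ are the vertices. The genus is $g$ exactly when
$\mathrm{cyc}(\phi)+\mathrm{cyc}(\phi\iota)=s$.

By Lemma~\ref{lem:cycles}, up to total variation $o(1)$ we may generate
$\phi$ as follows. Choose $k$ with probability proportional to
$\sigma(N,k)\sigma(N,s-k)$, and then choose a uniform permutation with $k$
cycles. By~\eqref{eq:Hwang}, the probability of $k$ is
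$\asymp2^{-s}\binom{s-2}{k-1}$. Hence $k/\log N\to\theta$ in probability.

List the cycles in order of their least elements. Given $k$, the first $m$
of them have lengths $l_1,\dots,l_m$ with probability
\[
\frac{\sigma(N-l_1-\dots-l_m,\,k-m)}{\sigma(N,k)}
\prod_{i=1}^m\frac1{N-l_1-\dots-l_{i-1}} .
\]
Suppose that $l_i/N\to x_i$ with $\sum x_i<1$. By~\eqref{eq:Hwang}, $N^m$
times this probability tends, locally uniformly, to
\[
\theta^m(1-x_1-\dots-x_m)^{\theta-1}
\prod_{i=1}^m\frac1{1-x_1-\dots-x_{i-1}} .
\]
For $\theta>0$ this is the density of the first $m$ terms of the
size-biased ordering of the Poisson--Dirichlet law with parameter
$\theta$. Convergence of the ranked sequence follows. For $\theta=0$, the
case $m=1$ shows that $l_1/N\to1$ in probability.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Recall that $Z\to\infty$. With $q$ as in the proof of Lemma~\ref{lem:par},
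write $q(x)^{-1/2}=\sum_jb_jx^j$. Then $b_0=1$, $0\le b_j\le\alpha^j$, and
\begin{equation}\label{eq:mu}
\mu_k=\frac{2Z\rho^{k-1}S_k}k,\qquad S_k=\sum_{j<k}b_j\rho^{-j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a,b)]
Summing~\eqref{eq:mu} over an interval of length $1/a$ gives
$T(k)\gtrsim Z\rho^k/(ak+1)$. So $T(k_0)=O(1)$ implies that
$\rho^{k_0}\lesssim(\log Z)/Z$ and $ak_0\gtrsim\log Z$. For $k\ge k_0$ it
follows that
\[
2n/k\lesssim Z,\qquad (2n/k)\,u^{-k}\lesssim Z^{2\epsilon}.
\]
The expected number of ordered $m$-tuples of distinct faces with degrees
$\kk$ is $F_m(\kk)=w(\kk)\prod_i(2n/k_i)$. Theorem~\ref{thm:joint} and the
bound $P(u)\lesssim1$ give
\begin{equation}\label{eq:moments}
\sum_{k_1,\dots,k_m\ge k_0}\bigl|F_m(\kk)-\mu_{k_1}\cdots\mu_{k_m}\bigr|
\lesssim Z^{2\epsilon m-1/200}+Z^mu^{-K}.
\end{equation}
Take $\epsilon=1/(500m)$. Since $u^{-K}\le\exp(-\frac12\log^2Z)$, the right
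side is $o(1)$ for every fixed $m$.

Consider the multiset of face degrees that are at least $k_0$. By
inclusion--exclusion, the probability that it equals $\{k_1,\dots,k_m\}$,
multiplied by the factorials of the multiplicities, is
\[
\sum_{l\ge0}\frac{(-1)^l}{l!}
\sum_{k_1',\dots,k_l'\ge k_0}F_{m+l}(\kk,\kk').
\]
By Bonferroni's inequalities, stopping before $l=l_0$ causes an error whose
sum over $\kk$ is at most $(T(k_0)^{m+l_0}+o(1))/l_0!$. The same formulas
hold for the independent Poisson variables, with $\prod\mu_{k_i}$ in place
of $F_m$. Let $n\to\infty$ and then $l_0\to\infty$. By~\eqref{eq:moments},
the two laws restricted to multisets of size $m$ differ by $o(1)$ in
$\ell^1$. The size of the Poisson multiset is bounded in probability, so
(a) follows.

Part (b) follows from (a) along any sequence on which $T(k)$ is bounded.
Suppose that $T(k)\to\infty$. By~\eqref{eq:mu}, $T(j)\le3T(j+1)$ for all
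$j$. So for each fixed $C$ there is eventually a $k'\ge k$ with
$C\le T(k')\le3C$. Then $\Pr(\Delta<k)\le e^{-C}+o(1)$, which completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c,d)]
We estimate $S_k$. For $a<1/6$,
\[
S_\infty=q(1/\rho)^{-1/2}=\frac{\rho}{\sqrt{(1-2a)(1-6a)}}.
\]
If $a$ stays away from $1/6$, then $\alpha/\rho$ stays below 1 by a
constant, and $S_k\sim S_\infty\asymp1$ as $k\to\infty$.

If $a\to1/6$, then $\alpha\to5/6$ and $\alpha'\to-1/2$. Singularity
analysis gives
\[
b_j\sim\alpha^j\sqrt{5/(8\pi j)}\qquad(j\to\infty).
\]
Put $\vartheta=\log(\rho/\alpha)$, which vanishes if $g=0$. Otherwise,
expanding at $y=0$ and using Lemma~\ref{lem:par}(c), we find
\[
\vartheta\sim\frac{2y}5\sim\sqrt{\frac{9g}{10n}},\qquad
\log\frac{6\rho}5\sim\frac\vartheta3 .
\]
Hence, as $k\to\infty$,
\begin{equation}\label{eq:S}
S_k\sim\sqrt{\frac{5k}{2\pi}}\int_0^1e^{-\vartheta kv^2}\,dv
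\asymp\min\bigl(k^2,\ n/g\bigr)^{1/4},
\end{equation}
and $S_k\sim S_\infty$ if $\vartheta k\to\infty$. In this case
$S_k\to\infty$, while $0\le S_j-S_k\le j-k$ for $j\ge k$.

In both cases, summing~\eqref{eq:mu} gives
\begin{equation}\label{eq:T}
T(k)\sim\frac{2Z\rho^{k-1}S_k}{ak}\qquad\text{whenever }ak\to\infty .
\end{equation}
Let $k\log(1/\rho)=\Lambda+v$ with $v$ bounded. Then $ak\asymp\log Z$ and
$S_k\asymp\min(\log^2Z,n/g)^{1/4}$. So $T(k)\asymp e^{-v}$ for large $n$,
with absolute implied constants, and (c) follows from (b).

If $\tau=\infty$, then $S_k\sim S_\infty$, and~\eqref{eq:T}
becomes~\eqref{eq:high}. If $\tau<\infty$, then $k\sim\log n/\log(6/5)$.
Thus $\vartheta k\to c$ and $\rho^k\sim(5/6)^ke^{c/3}$.
Substituting~\eqref{eq:S} into~\eqref{eq:T} gives~\eqref{eq:low}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCR}
O.~Angel, G.~Chapuy, N.~Curien and G.~Ray, The local limit of unicellular
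maps in high genus, \emph{Electron. Commun. Probab.} \textbf{18} (2013),
no.~86.

\bibitem{BC}
E.~A.~Bender and E.~R.~Canfield, The asymptotic number of rooted maps on a
surface, \emph{J. Combin. Theory Ser. A} \textbf{43} (1986), 244--257.

\bibitem{BCG}
E.~A.~Bender, E.~R.~Canfield and Z.~Gao, Locally restricted compositions
IV. Nearly free large parts and gap-freeness, \emph{Electron. J. Combin.}
\textbf{19}(4) (2012), P14.

\bibitem{Bu}
T.~Budd, The peeling process of infinite Boltzmann planar maps,
\emph{Electron. J. Combin.} \textbf{23}(1) (2016), P1.28.

\bibitem{BCL}
T.~Budzinski, G.~Chapuy and B.~Louf, Distances and isoperimetric
inequalities in random triangulations of high genus, arXiv:2311.04005.

\bibitem{BCP}
T.~Budzinski, N.~Curien and B.~Petri, Universality for random surfaces in
unconstrained genus, \emph{Electron. J. Combin.} \textbf{26}(4) (2019),
P4.2.

\bibitem{BL1}
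T.~Budzinski and B.~Louf, Local limits of uniform triangulations in high
genus, \emph{Invent. Math.} \textbf{223} (2021), 1--47.

\bibitem{BL2}
T.~Budzinski and B.~Louf, Local limits of bipartite maps with prescribed
face degrees in high genus, \emph{Ann. Probab.} \textbf{50} (2022),
1059--1126.

\bibitem{CC}
S.~R.~Carrell and G.~Chapuy, Simple recurrence formulas to count maps on
orientable surfaces, \emph{J. Combin. Theory Ser. A} \textbf{133} (2015),
58--75.

\bibitem{CP}
S.~Chmutov and B.~Pittel, On a surface formed by randomly gluing together
polygonal discs, \emph{Adv. in Appl. Math.} \textbf{73} (2016), 23--42.

\bibitem{DGNPS}
M.~Drmota, O.~Gim\'enez, M.~Noy, K.~Panagiotou and A.~Steger, The maximum
degree of random planar graphs, \emph{Proc. Lond. Math. Soc.} \textbf{109}
(2014), 892--920.

\bibitem{FL}
S.~Fomin and N.~Lulov, On the number of rim hook tableaux,
\emph{J. Math. Sci.} \textbf{87} (1997), 4118--4123.

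\bibitem{Ga}
A.~Gamburd, Poisson--Dirichlet distribution for random Belyi surfaces,
\emph{Ann. Probab.} \textbf{34} (2006), 1827--1848.

\bibitem{GW}
Z.~Gao and N.~C.~Wormald, The distribution of the maximum vertex degree in
random planar maps, \emph{J. Combin. Theory Ser. A} \textbf{89} (2000),
201--230.

\bibitem{Hw}
H.-K.~Hwang, Asymptotic expansions for the Stirling numbers of the first
kind, \emph{J. Combin. Theory Ser. A} \textbf{71} (1995), 343--351.

\bibitem{Ke}
H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.}
\textbf{4} (1963), 960--969.

\bibitem{LS}
M.~W.~Liebeck and A.~Shalev, Fuchsian groups, coverings of Riemann
surfaces, subgroup growth, random quotients and random walks,
\emph{J. Algebra} \textbf{276} (2004), 552--601.

\bibitem{Li}
T.~Lions, Typical distances in high-genus triangulations,
arXiv:2606.27357.

\bibitem{MS}
C.~McDiarmid and S.~Saller, Random graphs embeddable in order-dependent
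surfaces, arXiv:2108.07666.

\bibitem{St}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge
University Press, 1999.

\bibitem{Tu}
W.~T.~Tutte, On the enumeration of planar maps, \emph{Bull. Amer. Math.
Soc.} \textbf{74} (1968), 64--74.

\end{thebibliography}

\end{document}
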